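# Limit of Gate Fidelity under Stochastic Charge Noise in Si/SiGe Spin Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical pulse optimization reduces the gate error caused by $1/f$ charge noise, but it cannot tell how much error must remain. We answer this question for the hybrid quantum-classical dephasing model of a Si/SiGe spin qubit, with any number of noise modes. We derive nonperturbative lower bounds on the infidelity of every pulse with peak Rabi frequency $\Omega$, whatever its shape, phase, detuning or duration. For a $\pi/2$ gate in weak noise, the better of a square pulse and a three-segment pulse lies within 20% of the global optimum for every spectrum of the model, and within 10% for a broadband $1/f$ spectrum. In an explicit parameter range the square pulse is exactly optimal. For single-axis control and slow modes we obtain the exact optimum, $3.697\,S(\Omega)/\Omega$, where $S$ is the noise spectrum. For a long prescribed gate time $T$, the optimum is asymptotically $TS(\Omega)/4$, and a constant drive with two short pauses attains it.

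## I. INTRODUCTION

Fault-tolerant quantum computing needs gate errors well below threshold, so it is important to know which errors better control can remove. Single-qubit fidelities in silicon now exceed 99.999% [1]. In Si/SiGe quantum dots with a micromagnet, a persistent source of error is $1/f$ charge noise, which the field gradient converts into dephasing [2].

Chiu, Huang, Wu and Goan [3] described this noise by a classical detuning and a phonon bath, each built from exponentially correlated modes. With the Krotov method they lowered the infidelity of a $Y/2$ gate from 0.017% to 0.0028%, and then to 0.00079% after escaping a local minimum. They also observed that a pulse optimized against the bath suppresses the classical noise. Their search places no cap on the amplitude and does not indicate how far the result is from the best possible pulse.

The same gap appears in other studies. Gradient searches for a NOT gate under telegraph and $1/f$ noise found a transition from a square pulse to a pulse resembling short CORPSE [4–6], but such searches give only local optima. The space-curve formalism [7,8] and geometric optimization [9,10] produce good pulses for colored noise. Their analytic optimality results concern the duration or area of pulses that cancel a static error [7,11]. Variational equations for the best modulation at fixed energy are also known [12]. Rigorous limits exist for idling under instantaneous $\pi$ pulses [13,14], and numerical relaxations can certify reachable fidelities over a fixed horizon [15]. To our knowledge, no earlier result gives a nearly attainable error bound for a gate under $1/f$ noise that covers all bounded pulses of all durations.

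Here we derive such a bound and give pulses that approach or attain it. The main results are Eqs. (19), (21) and (22). All numbers come from evaluating closed formulas, and no simulation is used.

Section II sets up the noise model. Section III presents the lower bounds. Section IV compares them with explicit pulses and evaluates them for a device. Section V concludes, and the appendices contain the longer derivations.

## II. SPIN-QUBIT NOISE MODEL

### A. Hamiltonian and noise correlation

In Ref. [3], $\sigma_z$ couples to $\delta(t)/2+\tilde B(t)$, where $\delta$ is classical Gaussian noise and $\tilde B$ is a Gaussian bath operator. The bath correlation function used there is real. By Wick's theorem, all bath moments then equal those of a classical Gaussian process, regardless of operator order. This is the known condition under which a bath acts as classical noise [16,17].

The hybrid model is therefore equivalent to ($\hbar=1$)

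$$
H=\tfrac12\big[\Omega_x(t)\sigma_x+\Omega_y(t)\sigma_y+(\Delta(t)+\beta(t))\sigma_z\big],\qquad \Omega_x^2+\Omega_y^2\le\Omega^2, \tag{1}
$$

where $\beta$ is a centered Gaussian process with correlation function $C=C_{\rm classical}+4C_{\rm bath}$. Only this sum matters, which explains why a pulse optimized against one part also suppresses the other. We write

$$
C(t)=\sum_i b_i^2e^{-\gamma_i|t|},\qquad S(\omega)=\sum_i\frac{2\gamma_ib_i^2}{\gamma_i^2+\omega^2},\qquad b^2=C(0). \tag{2}
$$

The strengths $b_i$ and rates $\gamma_i>0$ are arbitrary. Static noise and continuous rate distributions are included as limits.

The controls are deterministic measurable functions, and the detuning $\Delta$ need only be integrable. Reference [3] optimizes the single-axis case $\Omega_y=\Delta=0$. We measure time in units of $1/\Omega$ unless $\Omega$ is displayed, and we abbreviate $S=S(\Omega)$.

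### B. Gate infidelity

For a target $V\in SU(2)$ and gate time $T$, the process infidelity is

$$
\varepsilon=1-\tfrac14\big\langle|\mathrm{Tr}\,V^\dagger U(T)|^2\big\rangle . \tag{3}
$$

Define a unit vector by $\mathbf n(t)\cdot\boldsymbol\sigma=U^\dagger(t)\sigma_zU(t)$. Since $\Delta$ and $\beta$ multiply $\sigma_z$, the Heisenberg equation gives

$$
|\dot{\mathbf n}|=\sqrt{\Omega_x^2+\Omega_y^2}\le1 \tag{4}
$$

for every noise realization.

Let $U_0$ and $\mathbf n_0$ denote the noise-free quantities, and put

$$
J=\int_0^T\!\!\int_0^T C(t-s)\,\mathbf n_0(t)\cdot\mathbf n_0(s)\,dt\,ds,\qquad \chi=\int_0^T\!\!\int_0^T C(t-s)\,dt\,ds\le b^2T^2 . \tag{5}
$$

Then $J/4$ is the usual filter-function infidelity [18], and $e^{-\chi/2}$ is the Ramsey envelope. We call a pulse calibrated if $U_0(T)=\pm V$. For such a pulse (Appendix A),

$$
|\varepsilon-J/4|\le\tfrac12\big(e^{\chi/2}-1-\chi/2\big). \tag{6}
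$$

The curve $\mathbf r(t)=\int_0^t\mathbf n_0\,ds$ closes exactly when the pulse cancels a static detuning to first order [8]. For closed curves, Appendix A also shows that

$$
J\le S\,I,\qquad I=\int_0^T|\mathbf r|^2dt . \tag{7}
$$

Up to normalization, $I$ is the curve filtering index of Ref. [10].

## III. LOWER BOUNDS FOR ARBITRARY CONTROL

### A. Window decomposition

Following Pólya [19], we write $C$ as a positive mixture of triangles, $C(t)=\int_0^\infty C''(\ell)(\ell-|t|)_+\,d\ell$. Introduce the windows $W=[t_0,t_0+\ell]\cap[0,T]$, with $-\ell<t_0<T$, and the measure $d\nu=C''(\ell)\,d\ell\,dt_0$. Then

$$
C(t-s)=\int 1_W(t)1_W(s)\,d\nu,\qquad J=\int\Big|\int_W\mathbf n_0\,dt\Big|^2d\nu . \tag{8}
$$

Let $c(\ell)=2\sin(\ell/2)$ for $\ell\le2\pi$ and $c(\ell)=0$ otherwise. Consider a window of length $|W|\le2\pi$ with midpoint $\mu_W$. Equation (4) gives $\mathbf n(t)\cdot\mathbf n(\mu_W)\ge\cos(t-\mu_W)$ on this window, so

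$$
\mathbf n(\mu_W)\cdot\int_W\mathbf n\,dt\ \ge\ c(|W|). \tag{9}
$$

This is the classical chord inequality of Schwarz and Schur [20]. It implies

$$
J\ge B(T)\equiv\int c(|W|)^2\,d\nu . \tag{10}
$$

For $T\le2\pi$, a square pulse at full amplitude gives equality in every window. In that range $B(T)$ equals

$$
K(T)=2\int_0^T(T-t)\,C(t)\cos t\,dt . \tag{11}
$$

For general $T$, integrating over $t_0$ gives $B=\int C''(\ell)B_\ell\,d\ell$, where

$$
B_\ell(T)=2\int_0^{m}c(t)^2dt+|T-\ell|\,c(m)^2,\qquad m=\min(\ell,T). \tag{12}
$$

On $T\ge2\pi$, this expression increases with $T$ if $\ell<2\pi$ and is constant if $\ell\ge2\pi$. Hence $B(T)\ge K(2\pi)$ there.

A rotation by $\theta\in(0,\pi]$ about an equatorial axis requires $T\ge\theta$, by Eq. (4). Every pulse of such a duration therefore obeys

$$
J\ge B(T)\ge K_\theta\equiv\min_{\theta\le t\le2\pi}K(t). \tag{13}
$$

A bound over all waveforms has thus been reduced to a minimization over one variable.

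### B. Bounds at arbitrary noise strength

Equation (13) does not exclude a long pulse that benefits from higher-order effects. However, Eq. (4) holds for each noise realization, and this allows us to go beyond perturbation theory. In Appendix B we prove that, for every pulse, target and noise strength,

$$
\frac{\varepsilon}{(1-\varepsilon)^2}\ \ge\ \frac{B(T)}{\big(2\sqrt{1+\chi}+\sqrt\chi\big)^2}, \tag{14}
$$

$$
\varepsilon\ \ge\ \frac12\left[1-\Big(1+\frac{S(\Omega)\,T^2}{T+1/\Omega}\Big)^{-1/2}\right]. \tag{15}
$$

Calibration is not assumed, so pulses that precompensate noise-induced rotations are covered.

Equation (14) is effective for short gates and Eq. (15) for long ones. Together they give, for all $T\ge\theta/\Omega$,

$$
\varepsilon\ \ge\ (1-\eta-2\eta^2)\,\frac{K_\theta}{4},\qquad \eta=\frac{14\,b}{\Omega}. \tag{16}
$$

For the device considered below, $\eta\approx0.014$.

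## IV. RESULTS AND DISCUSSION

### A. Optimization of the $\pi/2$ gate

We take $\theta=\pi/2$, the gate optimized in Ref. [3]. Together with virtual $Z$ rotations it generates all single-qubit gates [21].

We compare the bound with two known pulses. The first is the square pulse, for which $J=K(\pi/2)$. The second is short CORPSE [6], with $\Omega_x=+1,-1,+1$ for the durations

$$
a,\quad 2\pi-2k,\quad a;\qquad k=\arcsin\frac1{\sqrt8},\quad a=\frac\pi4-k . \tag{17}
$$

Its length is $T_{\rm sC}\approx6.409$. Appendix C proves that, for every spectrum (2),

$$
K_{\pi/2}\ge\min\{K(\pi/2),K_*\},\qquad J_{\rm sC}\le1.2\,K_*,\qquad K_*\equiv K(2\pi)-0.11K'(2\pi). \tag{18}
$$

Let $\varepsilon_{\min}$ be the infimum of the exact infidelity over all controls (1) and all durations $T\ge\pi/(2\Omega)$. For $\eta\le1$, both pulses have $\chi/2\le0.105\eta^2$, so the remainder in Eq. (6) is below $\eta^4/300$. Equations (16) and (18) then give

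$$
\boxed{\ (1-\eta-2\eta^2)\frac{K_{\pi/2}}4\ \le\ \varepsilon_{\min}\ \le\ \min(\varepsilon_{\rm sq},\varepsilon_{\rm sC})\ \le\ 1.2\,\frac{K_{\pi/2}}4+\frac{\eta^4}{300}\ } \tag{19}
$$

In weak noise and at equal peak amplitude, no optimization method can improve on the better of these two pulses by more than a factor of 1.2. This remains true with a second quadrature, arbitrary detuning and unlimited gate time.

If $K(\pi/2)\le K_*$, the square pulse attains Eq. (13) and is an exact global minimizer of $J$. Statements about $J$ use only the correlation function, so they also hold for ensembles of telegraph fluctuators.

### B. Broadband $1/f$ noise and a realistic device

Take $C(t)=A\int_{\gamma_l}^{\gamma_h}e^{-\gamma|t|}\,d\gamma/\gamma$ with $\gamma_l\ll\Omega\ll\gamma_h$, so that $S(\omega)\simeq\pi A/\omega$. Up to terms that vanish with $\gamma_l/\Omega$ and $\Omega/\gamma_h$, Appendix C gives

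$$
K(\pi/2)=\Big(2\ln\frac{\Omega}{\gamma_l}+1.36\Big)\frac{A}{\Omega^2},\qquad K_*=22.38\,\frac A{\Omega^2},\qquad J_{\rm sC}=24.56\,\frac A{\Omega^2}. \tag{20}
$$

The square pulse is therefore exactly optimal, to leading order in the noise, for $\Omega/\gamma_l\le3\times10^4$. For any lower cutoff, the better of the two pulses is within 10% of the optimum. Pulse shaping can remove the infrared logarithm, but an infidelity of at least $5.59A/\Omega^2$ then remains.

As an illustration, we use $T_2^*=21\ \mu$s, a 15 ns square $\pi/2$ pulse and $\gamma_l=1\ {\rm s}^{-1}$, following Ref. [3]. We assume that the spectrum continues to $\gamma_h=10^{12}\ {\rm s}^{-1}$. Here $\chi(t)\simeq At^2[\ln(1/\gamma_lt)+0.923]$, and the condition $\chi(T_2^*)=2$ gives $A\approx3.88\times10^8\ {\rm s}^{-2}$.

It follows that $1.9\times10^{-7}<\varepsilon_{\min}<2.2\times10^{-7}$, while the square pulse gives $3.4\times10^{-7}$. These values are far below the measured error of about $6\times10^{-4}$ quoted in Ref. [3]. Such a spectrum cannot account for that error, however it is divided between classical and quantum noise. We make no numerical comparison with the Krotov pulses of Ref. [3], because its full set of mode parameters is not listed.

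### C. Exact optimum for single-axis control

Suppose that all modes are slow compared with the drive, and that the control is single-axis as in Ref. [3]. The remaining gap can then be closed.

Appendix D proves that short CORPSE minimizes $I$ among all closed planar curves of any length that realize the gate. It follows that the infimum of $\varepsilon$ over calibrated single-axis pulses is

$$
\varepsilon_{\min}^{(1)}=\frac{I_*}{4}\,\frac{S(\Omega)}{\Omega}\,[1+o(1)],\qquad I_*=4a+2(5-\sqrt7)(\pi-k)\approx14.787, \tag{21}
$$

as $\max_i\gamma_i/\Omega\to0$ and $b^4/[S(\Omega)\Omega^3]\to0$. The optimum depends on the noise only through its spectral density at the peak Rabi frequency.

### D. Gates of prescribed duration

Finally, let the gate time $T\ge5\pi+2$ be fixed and let $\theta$ be arbitrary. Choose the largest angle $\Theta\equiv\theta\pmod{2\pi}$ with $\Theta+2\le T$, and set $\Omega'=(\Theta+2)/T$. Then $\Theta\ge3\pi$ and $1-2\pi/T<\Omega'\le1$.

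Drive about $x$ at amplitude $\Omega'$, with two pauses of length $1/\Omega'$. The first pause follows the first $3\pi/2$ of rotation, and the second precedes the last $3\pi/2$.

In units of $1/\Omega'$, the planar curve $\mathbf r$ runs from the origin to $(-1,1)$ along the circle centered at $(0,1)$. The pause carries it to $(-1,0)$, where it joins the unit circle centered at the origin. It later returns to the origin along a mirror image of this entry path.

The curve is thus closed. Each outer arc contributes $3\pi+2$ to $\Omega'^3I$, each pause contributes $4/3$, and the central part contributes $\Theta-3\pi$. Equation (7) and the weak-noise limit of Eq. (15) now give

$$
S\,(T-1)\ \le\ \inf J\ \le\ \frac{S}{\Omega'^2}\Big(T+\frac{3\pi+14/3}{\Omega'}\Big), \tag{22}
$$

where the infimum runs over calibrated pulses of duration $T$.

The optimal leading-order infidelity is therefore $\frac14TS(\Omega)[1+O(1/\Omega T)]$, uniformly over gates and spectra. This is the error rate of spin locking [22], which no bounded control can beat asymptotically. For noise that is slow on the scale of $T$, the two pauses asymptotically halve the error of an uninterrupted multi-turn rotation, which has $I=2T$.

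Since $S(\Omega)\to0$ as $\Omega\to\infty$, the uncapped fixed-time problem of Ref. [3] has leading-order infimum zero. Equation (22) gives the peak amplitude needed to reach any specified error.

## V. CONCLUSION

We have bounded the error of every amplitude-limited pulse in the hybrid charge-noise model, at any noise strength. For the $\pi/2$ gate in weak noise, the bound locates the global optimum within 20% for all spectra of the model and within 10% for broadband $1/f$ noise. We have also determined the optimum exactly in the square-pulse regime, and asymptotically for slow noise with single-axis control and for long gates.

The exact two-axis optimum for a general spectrum remains open. Our analysis assumes open-loop control of a two-level system in the rotating-wave approximation, with no drive-amplitude noise. A finite rise time leaves the lower bounds intact, but it would modify the pulses that approach them.

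## APPENDIX A: WEAK-NOISE INFIDELITY

Let $\mathcal R$ be the Bloch rotation of $U_0^\dagger U$. For a calibrated pulse, $\varepsilon=(3-\langle\mathrm{tr}\,\mathcal R\rangle)/4$. The rotation obeys $\dot{\mathcal R}=\beta N\mathcal R$, where $N\mathbf v=\mathbf n_0\times\mathbf v$.

Odd orders of the Dyson series average to zero. Since $\mathrm{tr}\,N(t)N(s)=-2\,\mathbf n_0(t)\cdot\mathbf n_0(s)$, the second order contributes $J/4$.

Any product of the matrices $N$ has rank at most 2 and norm at most 1, so its trace has modulus at most 2. The moments of $\beta$ are nonnegative because $C\ge0$. Their time-ordered integral at order $2j$ is $(\chi/2)^j/j!$. Summing over $j\ge2$ proves Eq. (6).

Next write $J=\sum_ib_i^2J_{\gamma_i}$, where $J_\gamma$ is Eq. (5) for the kernel $e^{-\gamma|t|}$, and let $\alpha=1/(1+\gamma^2)$. Extend a closed curve by zero outside $[0,T]$. Then

$$
J_\gamma=\int\frac{d\omega}{2\pi}\,\frac{2\gamma\omega^2}{\gamma^2+\omega^2}\,|\hat{\mathbf r}(\omega)|^2\ \le\ 2\gamma\alpha\,[\alpha I+(1-\alpha)T]. \tag{A1}
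$$

The inequality replaces a concave function of $\omega^2$ by its tangent at $\omega^2=1$. Moreover, $T=-\int\mathbf r\cdot\ddot{\mathbf r}\,dt\le\sqrt{IT}$, so $T\le I$. This proves Eq. (7). Applied to the unit circle, it gives $K(2\pi)\le4\pi S$.

## APPENDIX B: NONPERTURBATIVE BOUNDS

We use Gaussian integration by parts [23, Sec. 1.3]. Let $\xi$ be Gaussian white noise with intensity measure $\nu$, and let $D_W$ denote the derivative with respect to $\xi$ at $W$. Suppose that a functional $F$ and a random field $u$ are bounded and have bounded derivatives. Then the Skorokhod integral $Z$ of $u$ satisfies

$$
\Big\langle\int u\,D_WF\,d\nu\Big\rangle=\langle FZ\rangle,\qquad
\langle Z^2\rangle=\Big\langle\int u^2d\nu+\iint D_{W'}u(W)\,D_Wu(W')\,d\nu\,d\nu'\Big\rangle . \tag{B1}
$$

For Brownian noise and bounded adapted $u$, the first identity holds with $Z$ the Itô integral. Combining such identities with the Cauchy–Schwarz inequality is the standard Cramér–Rao argument. Here we choose the field $u$ from the noisy vector $\mathbf n$ itself.

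Write $V^\dagger U(T)=q_0-i\mathbf q\cdot\boldsymbol\sigma$, so that $\varepsilon=\langle|\mathbf q|^2\rangle$. Put $\mathbf F=q_0\mathbf q$. By concavity, $\langle|\mathbf F|^2\rangle\le\varepsilon(1-\varepsilon)$.

For $t<t'$ we have $\delta U(t')/\delta\beta(t)=-\frac i2U(t')\,\mathbf n(t)\cdot\boldsymbol\sigma$. This gives $|\delta\mathbf n(t')/\delta\beta(t)|\le1$ and

$$
\frac{\delta\mathbf F}{\delta\beta(t)}=\tfrac12\big[q_0^2\,\mathbf n+q_0\,\mathbf q\times\mathbf n-(\mathbf q\cdot\mathbf n)\,\mathbf q\big]. \tag{B2}
$$

The last two terms in the bracket are orthogonal, and their sum has norm at most $|\mathbf q|$.

*Derivation of Eq. (14).* By Eq. (8), we may realize the noise as $\beta(t)=\int1_W(t)\,d\xi(W)$. Then $D_W=\int_Wdt\,\delta/\delta\beta(t)$. Choose $\mathbf u(W)=c(|W|)\,\mathbf n(\mu_W)$, apply Eq. (B1) to each Cartesian component, and sum.

Since $\int|W|^2d\nu=\chi$, we have $\int c(|W|)\,|W|\,d\nu\le\sqrt{B\chi}$. Equations (9) and (B2) therefore give

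$$
\langle\mathbf F\cdot\mathbf Z\rangle\ge\tfrac12\big[(1-\varepsilon)B-\sqrt{\varepsilon B\chi}\,\big].
$$

From $|D_{W'}\mathbf u(W)|\le c(|W|)\,|W'|$ we also obtain $\langle|\mathbf Z|^2\rangle\le B(1+\chi)$. Hence $\langle\mathbf F\cdot\mathbf Z\rangle\le\sqrt{\varepsilon B(1+\chi)}$, and Eq. (14) follows.

*Derivation of Eq. (15).* Now realize $\beta=\sum_i\beta_i$ through

$$
d\beta_i=-\gamma_i\beta_i\,dt+b_i\sqrt{2\gamma_i}\,dw_i,\qquad \beta_i(0)=b_i\xi_i,
$$

with independent Wiener processes $w_i$ and standard normal variables $\xi_i$. Let $S_i=2\gamma_ib_i^2/(1+\gamma_i^2)$ and $p_i=S_i/S$.

We differentiate in the direction that shifts each $\beta_i(t)$ by $p_i$ times a component of $\mathbf n(t)$. Both $\mathbf n$ and $\dot{\mathbf n}$ depend only on past noise, and $\mathbf n(0)$ is deterministic. Therefore

$$
\mathbf Z=\sum_i\frac{p_i}{b_i}\Big[\mathbf n(0)\,\xi_i+\frac1{\sqrt{2\gamma_i}}\int_0^T(\dot{\mathbf n}+\gamma_i\mathbf n)\,dw_i\Big].
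$$

The Itô isometry, together with $\mathbf n\cdot\dot{\mathbf n}=0$ and Eq. (4), gives

$$
\langle|\mathbf Z|^2\rangle\le\sum_i\frac{p_i^2}{S_i}\Big(T+\frac{2\gamma_i}{1+\gamma_i^2}\Big)\le\frac{T+1}{S}.
$$

On the other hand, Eq. (B2) gives

$$
\langle\mathbf F\cdot\mathbf Z\rangle=\tfrac12\int_0^T\big\langle q_0^2-(\mathbf q\cdot\mathbf n)^2\big\rangle dt\ \ge\ \tfrac T2(1-2\varepsilon).
$$

Put $X=ST^2/(T+1)$. For $\varepsilon\le1/2$, the Cauchy–Schwarz inequality yields $X(1-2\varepsilon)^2\le4\varepsilon(1-\varepsilon)=1-(1-2\varepsilon)^2$, which is Eq. (15). For $\varepsilon>1/2$ the bound is trivial.

*Derivation of Eq. (16).* We may assume $\varepsilon<K_\theta/4$ and $1-\eta-2\eta^2>0$. Note that $K_\theta\le b^2\theta^2\le\eta^2$.

If $T\le14$, then $\chi\le\eta^2$. Equations (13) and (14) give $4\varepsilon\ge K_\theta(1-\eta^2/2)(1-\eta-\eta^2)$.

If $T>14$, then $X\ge13S\ge K(2\pi)\ge K_\theta$. Equation (15) gives $4\varepsilon\ge K_\theta(1-3K_\theta/4)$.

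Both estimates imply Eq. (16).

## APPENDIX C: COMPARISON WITH THE EXPLICIT PULSES

*First inequality of Eq. (18).* Let $\theta\le t\le2\pi-\theta$. For $\ell\le\theta$, Eq. (12) increases with $t$. For $\ell>\theta$, we have $c\ge c(\theta)$ on $[\theta,m]$, and therefore

$$
B_\ell(t)\ge2\int_0^\theta c^2+(t+\ell-2\theta)\,c(\theta)^2\ge B_\ell(\theta).
$$

Thus $K(t)\ge K(\pi/2)$ on $[\pi/2,3\pi/2]$.

For the remaining interval, put $t=2\pi-s$ with $0\le s\le\pi/2$. Let $p=1-\cos s$ and $\kappa=K'(2\pi)$. A mode of unit variance has $\kappa=2\gamma\alpha(1-e^{-2\pi\gamma})>0$. Since $K''(t)=2C(t)\cos t$ and $C$ decreases,

$$
K(2\pi-s)\ge K(2\pi)-\kappa s+2C(2\pi)\,p . \tag{C1}
$$

Taylor's formula and one integration by parts give

$$
K(2\pi)+2C(2\pi)-K(\tfrac\pi2)=\frac{3\pi}2\kappa+2\int_0^{3\pi/2}C'(v+\tfrac\pi2)\,(v\cos v-\sin v)\,dv . \tag{C2}
$$

The last integral is nonnegative. Indeed, $-C'$ is positive and decreasing, and the primitive $v\sin v+2\cos v-2$ is nonpositive on $[0,3\pi/2]$.

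Combining Eqs. (C1) and (C2), we find

$$
K(2\pi-s)\ge(1-p)K_*+pK(\tfrac\pi2)+\kappa\,(4.6\,p-s+0.11).
$$

The last bracket is smallest at $\sin s=1/4.6$, where it exceeds $8\times10^{-4}$. This proves the first inequality.

*Infidelity of short CORPSE.* Represent the planar vector $\mathbf n_0$ by $z=e^{i\phi}$, with $\dot\phi=u=\pm1$. Let $\dot y=z-\gamma y$ and $y(0)=0$, so that $J_\gamma=2\,\mathrm{Re}\int\bar zy\,dt$.

Set $m=1/(\gamma+iu)$ during the pulse and $m=0$ outside it. The difference $y-mz$ decays at rate $\gamma$ between the switching times $t_j$, which include $0$ and $T$. At $t_j$ it jumps by $-z_j\Delta m_j$. Integrating segment by segment gives

$$
J_\gamma=2\gamma\alpha T-2\,\mathrm{Re}\Big[\sum_jm(t_j^+)\Delta m_j+\sum_{i<j}\Delta m_i\Delta m_j\,z_i\bar z_j\,e^{-\gamma(t_j-t_i)}\Big].
$$

The mirror image of pulse (17) has the same $J_\gamma$. For it, $\Delta m_j/\alpha=(\gamma+i,\,-2i,\,2i,\,-\gamma-i)$ and $\arg z_j=(\pi/4,\,k,\,-k,\,-\pi/4)$. With $d_\pm=\sqrt7\pm1$ we have $4\cos a=d_+$ and $4\sin a=d_-$. Writing $T=T_{\rm sC}$, we obtain

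$$
\frac{J_\gamma}{2\alpha^2}=\gamma(1+\gamma^2)T+5-\gamma^2-(d_++d_-\gamma)e^{-\gamma a}+(d_-+d_+\gamma)e^{-\gamma(T-a)}-3e^{-\gamma(T-2a)}-2\gamma e^{-\gamma T}. \tag{C3}
$$

For the same mode, with $\zeta=1-e^{-2\pi\gamma}$,

$$
\frac{K(2\pi)}{2\alpha^2}=2\pi\gamma(1+\gamma^2)+(1-\gamma^2)\zeta,\qquad \frac{\kappa}{2\alpha^2}=\gamma(1+\gamma^2)\zeta . \tag{C4}
$$

*Second inequality of Eq. (18).* By linearity it suffices to treat one mode. Let $\tau=T-2\pi\approx0.1253$. Subtracting Eq. (C4) from Eq. (C3) gives

$$
\frac{J_\gamma-K(2\pi)}{2\alpha^2}=\tau\gamma(1+\gamma^2)+4(1+\gamma^2)\int_0^ae^{-\gamma t}\sin t\,dt+e^{-2\pi\gamma}Y,
$$

$$
Y=1-\gamma^2+(d_-+d_+\gamma)e^{(2k-a)\gamma}-3e^{2k\gamma}-2\gamma e^{-\tau\gamma}.
$$

The integral term is at most $(3-\sqrt7)(1+\gamma^2)$. Since $2k-a<0.3$ and $2k>0.72$,

$$
Y\le1-2\gamma-(1-2\tau)\gamma^2+(d_-+d_+\gamma)e^{0.3\gamma}-3e^{0.72\gamma}.
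$$

The Taylor coefficients of the right side at orders 1 and 2 are below $-0.02$ and $-0.35$. Those of order $j\ge3$ are negative because $(0.3d_-+jd_+)\,0.3^{j-1}<3\cdot0.72^{\,j}$. Hence $Y\le\sqrt7-3$, and

$$
\frac{J_\gamma-K(2\pi)}{2\alpha^2}\le\tau\gamma(1+\gamma^2)+(3-\sqrt7)(\zeta+\gamma^2).
$$

By Eq. (C4) and $\zeta\le1$, the inequality $J_\gamma\le1.2K_*$ now follows from

$$
0.155\,\zeta+0.555\,\gamma^2\le0.99\,\gamma(1+\gamma^2).
$$

Since $\zeta\le2\pi\gamma/(1+\pi\gamma)$, it suffices to show $0.974/(1+\pi\gamma)+0.555\gamma\le0.99(1+\gamma^2)$. On $[0,1]$ the left side is convex and at most $0.974$ at both ends. For $\gamma\ge1$ it is at most $0.24+0.555\gamma^2$. This completes the proof of Eq. (18).

*Values for $1/f$ noise.* In the broadband limit, $C(t)=A[\ln(1/\gamma_lt)-\gamma_E]$, where $\gamma_E$ is Euler's constant. Equation (11) then gives $K(\pi/2)$ in Eq. (20), together with

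$$
K(2\pi)=A\,[4\pi\,\mathrm{Si}(2\pi)+2\,\mathrm{Cin}(2\pi)]\approx22.696A,\qquad \kappa=2A\,\mathrm{Si}(2\pi)\approx2.836A .
$$

Let $f(t)=\int_0^\infty\alpha e^{-\gamma t}d\gamma$ and $g=-f'$ be the auxiliary functions of the sine and cosine integrals. Put $P=f+tg$ and $L=tf-1-2(\ln t+\gamma_E+g)$. Integrating $J_\gamma$ from Eq. (C3) against $d\gamma/\gamma$ gives

$$
\frac{J_{\rm sC}}A=\pi T-6-d_+L(a)-d_-P(a)+d_-L(T-a)+d_+P(T-a)-3L(T-2a)-2P(T)\approx24.56 .
$$

## APPENDIX D: THE SINGLE-AXIS OPTIMUM

Consider a closed planar curve with signed curvature $u\in[-1,1]$, whose total turning $\Phi=\int u\,dt$ is an odd multiple of $\pi/2$. We assume $I\le I_*<4\pi+2.23$ and prove $I\ge I_*$.

Put $x=\mathbf r\cdot\mathbf n_0$, $w=\mathbf r\times\mathbf n_0$ (a scalar) and $v=|\mathbf r|^2=x^2+w^2$. Then

$$
\dot x=1-uw,\qquad \dot w=ux,\qquad \dot v=2x. \tag{D1}
$$

*Splitting the curve.* Equation (4) gives $x(t)\ge\sin t$ and $x(T-t)\le-\sin t$ for $t\le\pi$. Hence $T\ge2\pi$, and the first and last interior zeros of $x$ satisfy $\pi\le t_1\le t_2\le T-\pi$.

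The intervals $[0,\pi]$ and $[T-\pi,T]$ each contribute at least $2\pi$ to $I$. Also $v\ge4$ on $[\pi,t_1]$ and on $[t_2,T-\pi]$.

On the middle interval, of length $l=t_2-t_1$, we have $|\mathbf r|\ge2-\min(t-t_1,t_2-t)$. If $l\ge0.7$, this interval would contribute more than $2.3$, which is impossible. Thus $l<0.7$, and

$$
\int_{t_1}^{t_2}v\,dt\ge(4-l)\,l\ge3.3\,l . \tag{D2}
$$

It follows that $I\ge4\pi+3.3(T-2\pi)$. Hence $T<5\pi/2$, and so $|\Phi|\le3\pi/2$.

On the middle interval, the angle between $\mathbf r$ and $\mathbf n_0$ changes at a rate of at most $1+1/|\mathbf r|<2$. Therefore $w(t_1)$ and $w(t_2)$ have the same sign. After a reflection, we may take both to be positive.

*Comparison paths.* Let $R^2=x^2+(w-1)^2$, and write $x=R\sin\psi$ and $w=1-R\cos\psi$.

For $s\in[0,\pi/3]$, consider the path that leaves the origin with $u=-1$ for a time $s$ and then uses $u=+1$ until $x=0$. At the switch, $R^2=5-4\cos s$ and $\psi=k_s$, where $\tan k_s=\sin s/(2-\cos s)$. The cost $\int v\,dt$ and the turning of this path are

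$$
h(s)=2s+(1+R^2)(\pi-k_s),\qquad \vartheta(s)=\pi-k_s-s .
$$

At $s=a$ the path is half of the mirrored short CORPSE curve, so $2h(a)=I_*$ and $2\vartheta(a)=3\pi/2$.

Using $k_s'=(2\cos s-1)/R^2\ge0$, we find $\vartheta'<0$ and

$$
-h'/\vartheta'=2R^2(\pi-k_s)\tan k_s+R^2-1 .
$$

This ratio increases on $[0,\pi/3]$. Let $\lambda\approx3.200$ be its value at $s=a$. Then $h+\lambda\vartheta$ is smallest at $s=a$.

*Bound on the outer pieces.* On $[0,t_1]$, Eq. (D1) gives

$$
\dot R=(1-u)\sin\psi\ge0,\qquad \dot\psi=u+\frac{(1-u)\cos\psi}{R},\qquad \frac{d}{dt}(R^2+4w)=2x(1+u)\ge0 .
$$

Let $R_1=R(t_1)=|\mathbf r(t_1)|-1$. Projecting on the direction of $\mathbf r(t_1)$ gives $|\mathbf r(t_1\pm t)|\ge R_1+\cos t$ for $t\le\pi/2$. Hence $I\ge\pi R_1^2+4R_1+\pi/2$, which forces $R_1<\sqrt3$.

Each value of $R$ on $[0,t_1]$ thus corresponds to some $s\in[0,\pi/3]$. The constraint $R^2+4w\ge1$ is equivalent to $\psi\ge k_s$. In this region $w\ge-1/2$, and $v\le2$ wherever $w<0$. Therefore $\lambda+vw>0$ throughout the region.

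Define $G=(1+R^2+\lambda)(\pi-\psi)+2R\sin\psi$. Direct differentiation gives

$$
v+\lambda u+\dot G=\dot R\,M,\qquad M=\frac{v(R-\cos\psi)-\lambda\cos\psi}{R\sin\psi}+2R(\pi-\psi)+2\sin\psi,
$$

$$
\frac{\partial M}{\partial\psi}=\frac{\lambda+vw}{R\sin^2\psi}>0 .
$$

Thus $\dot R\,M(R,\psi)\ge\dot R\,M(R,k_s)$, with equality along the comparison paths. The function $M(R,k_s)$ depends only on $R$, and its singularity at $R=1$ is of the integrable form $(R-1)^{-1/2}$.

The actual path has the same endpoints as the comparison path with final radius $R_1$, whose parameter we call $s_1$. Integration therefore gives

$$
\int_0^{t_1}(v+\lambda u)\,dt\ \ge\ h(s_1)+\lambda\vartheta(s_1)\ \ge\ h(a)+\lambda\vartheta(a).
$$

Time reversal followed by a reflection gives the same bound on $[t_2,T]$. By Eq. (D2) and $\lambda<3.3$, the middle interval contributes a nonnegative amount. Adding the three pieces gives $I+\lambda\Phi\ge I_*+3\pi\lambda/2$. Since $\Phi\le3\pi/2$, we conclude that $I\ge I_*$.

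*Derivation of Eq. (21).* The assumption $b^4/S\to0$ implies $b\to0$ and $S\to0$, because $S\le b^2$. Equations (6) and (7), applied to short CORPSE, give the upper bound.

Pulses with $T\ge17$ have $\varepsilon\ge4S[1-o(1)]$ by Eq. (15), which exceeds $I_*S/4$. For $T\le17$, Eq. (6) gives $\varepsilon=J/4+o(S)$.

The Fourier representation of $J_\gamma$ shows that $J_\gamma/(2\gamma)$ decreases with $\gamma$. Also $S\le\sum_i2\gamma_ib_i^2$. With $\gamma=\max_i\gamma_i$ and $y$ defined as in Appendix C, we therefore have

$$
\frac JS\ \ge\ \frac{J_\gamma}{2\gamma}=\frac{|y(T)|^2}{2\gamma}+\int_0^T|y|^2dt .
$$

Take any sequence of calibrated pulses with $T\le17$, $\gamma\to0$ and $J/S$ bounded. By the Arzelà–Ascoli theorem, every subsequence has a further subsequence along which the durations converge and the angles $\phi(t)$ converge uniformly. The limit is again a calibrated pulse.

Along this subsequence $y\to\mathbf r$ uniformly and $y(T)\to0$, so the limiting curve is closed. Hence $\liminf J/S\ge I_*$, which proves Eq. (21).
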